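# Specific heat of the random-bond Ashkin–Teller model: a bound below the logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** The specific heat $C_L$ of the bond-disordered Ashkin–Teller model on an $L\times L$ lattice is studied by means of correlation inequalities. The treatment covers the whole self-dual plane, from the random Ising to the random four-state Potts model, at any strength of disorder. Simulations by Wiseman and Domany suggested $C_L\sim\ln L$ away from the Ising end. We prove two inequalities. The first bounds $C_L$ by a sum, over octaves of length, of an order–disorder interface free energy. The second is $C_L\le\kappa\,(1+A\ln L/\sqrt{\ln\ln L})$, where $A$ is the constant in a quasi-multiplicativity relation for the influence of boundary conditions. Ordinary finite-size scaling, with or without logarithmic corrections, makes $A$ independent of $L$. We assume this property and do not prove it. Under this one assumption a logarithmic divergence is impossible, and if the influence decays as a pure power the specific heat is finite.

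## I. INTRODUCTION

Can a ferromagnet with random bonds have the specific heat of the pure two-dimensional Ising model? According to the Harris criterion [1], weak disorder is relevant when the exponent $\alpha$ of the pure system is positive. Chayes, Chayes, Fisher and Spencer (CCFS) [2] proved that a finite-size correlation length exponent of the disordered system obeys $\nu\ge 2/d$. Together with hyperscaling this gives $\alpha\le0$, which still allows a logarithmic divergence.

Wiseman and Domany (WD) [3] proposed that just this borderline behaviour occurs in the random-bond Ashkin–Teller (RBAT) model. They located a self-dual plane joining the random Ising and four-state Potts models, and simulated it on lattices with $L\le256$. Except at the Ising end, their data favoured

$$
C_L\simeq a+b\ln L,\qquad C(t)\sim-\ln|t| . \tag{1}
$$

Renormalization-group expansions point to a weaker singularity. They give a double logarithm for the Ising and Baxter models [4], a flow towards decoupled Ising models for weakly coupled Ashkin–Teller models [5], and a slightly negative $\alpha$ for Potts models with $q$ just above 2 [6]. These expansions are not controlled at strong disorder or at $q=4$. Transfer-matrix estimates of $\nu$ for Potts models lie very close to 1 [7], and simulations of a three-colour model support the double logarithm [8]. On the other hand, scattering theory has been used to argue for random fixed points with exactly Ising thermal exponents [9].

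Less is known rigorously. Aizenman and Wehr [10] proved that there is no latent heat. Quantitative versions of their theorem [11,12] bound the influence of a boundary at distance $n$ by inverse powers of $\ln\ln n$ or $\ln n$. This is far from the scale $1/n$ on which Eq. (1) is decided. For weak disorder in the Ising model, conformal invariance of interfaces has recently been obtained [13]. Smoothing inequalities that bound a specific heat are known for pinning models [14], but we know of no counterpart for the RBAT model.

In this paper we bound the specific heat directly, with no expansion in the disorder or in the four-spin coupling. Let $T(n,2n)$ be the mean free energy of an order–disorder interface in an annulus of size $n$. We first prove

$$
C_L\le\kappa\Big(1+\sum_{n=1,2,4,\dots;\ 4n\le L}T(n,2n)\Big). \tag{2}
$$

Hyperscaling alone therefore makes Eq. (1) the largest possible divergence. We then prove

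$$
C_L\le\kappa\Big(1+A\,\frac{\ln L}{\sqrt{\ln\ln L}}\Big), \tag{3}
$$

where $A$ is any constant for which the scaling relation (S) of Sec. II C holds up to length $L$. Both inequalities are unconditional. Together with a companion bound on the energy, Eq. (3) excludes both laws in Eq. (1) if $A$ stays bounded as $L\to\infty$. Boundedness of $A$ is a standard scaling property, but it remains a hypothesis here.

Several ingredients are borrowed. The change-of-measure estimate is that of CCFS. The use of fluctuations of a boundary free energy is due to Aizenman and Wehr. Annulus free energies like $T$, combined with shifts of the disorder, were used for the random-field Ising model in Ref. [15]. Iterated logarithms also arise in the multiscale arguments of Refs. [11,16]. What we add is the bound on the specific heat itself, and a saturation estimate (Lemma 3) that operates at the scale $1/n$.

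Section II defines the model, the boundary influence and the scaling relation. Section III contains three lemmas. The bounds and their consequences are derived in Sec. IV and discussed in Sec. V.

## II. DEFINITION OF THE MODEL AND OF THE BOUNDARY INFLUENCE

### A. The model

Each site of the square lattice carries two Ising spins. With $1/k_BT$ absorbed into the couplings,

$$
-\mathcal H=\sum_e u_e,\qquad u_e=K_e(\sigma_i\sigma_j+\tau_i\tau_j)+\Lambda_e\,\sigma_i\sigma_j\tau_i\tau_j ,\qquad e=\langle ij\rangle . \tag{4}
$$

The disorder consists of independent signs $\eta_e$. A bond is *strong*, with couplings $(K^1,\Lambda^1)$, if $\eta_e=+1$. It is *weak*, with couplings $(K^2,\Lambda^2)$, if $\eta_e=-1$. The quenched average is written $\mathbb E_p$ when strong bonds have probability $p$, and $\mathbb E=\mathbb E_{1/2}$. We assume

$$
K^1>K^2\ge0,\qquad\text{and either}\quad \Lambda^1>\Lambda^2\ge0\quad\text{or}\quad\Lambda^1=\Lambda^2=0 . \tag{5}
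$$

The Appendix shows that every disordered point of the self-dual plane of WD satisfies Eq. (5). We use nothing else about that plane, not even that it is critical. The letter $\kappa$ denotes finite constants that depend only on the four couplings and may change from line to line.

Let $\langle\cdot\rangle_t$ be the thermal average with weight $\exp(-(1+t)\mathcal H)$ on the periodic $L\times L$ lattice, and let $\langle g;g'\rangle$ denote a connected correlation. The energy and specific heat per site are

$$
E_L(t)=-\frac1{L^2}\sum_e\mathbb E\langle u_e\rangle_t,\qquad
C_L=-E_L'(0)=\frac1{L^2}\sum_{e,f}\mathbb E\langle u_e;u_f\rangle_0 . \tag{6}
$$

### B. The boundary influence

Attach to each site the bonds leading to its right and upper neighbours. Let $S_n$ be the set of $8n^2$ bonds attached to the sites of $[-n,n)^2$. The lengths $r$ and $n$ are always powers of two. We write $e_0$ for the horizontal bond attached to the origin.

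For a finite set of bonds $D$, let $\mathcal Z^0_D$ be the partition function at $t=0$ with free boundary conditions. Let $\mathcal Z^1_D$ be the wired one, in which $\sigma=\tau=+1$ on every site that also meets a bond outside $D$. The corresponding averages are $\langle\cdot\rangle^0_D$ and $\langle\cdot\rangle^1_D$. For $b\subset D$ we define

$$
\Psi_D=\ln\mathcal Z^1_D-\ln\mathcal Z^0_D,\qquad
T(b,D)=\mathbb E(\Psi_D\mid b\text{ all strong})-\mathbb E(\Psi_D\mid b\text{ all weak}). \tag{7}
$$

Two special cases are needed:

$$
m(n)=T(\{e_0\},S_n),\qquad T(r,n)=T(S_r,S_n). \tag{8}
$$

Thus $m(n)$ measures how strongly one bond feels a boundary at distance $n$. A reflection in the diagonal shows that the vertical bond at the origin gives the same value. The quantity $T(r,n)$ measures the same effect for a block. It compares matching conditions inside and outside an annulus with mismatched ones, so $T(n,2n)$ plays the role of an order–disorder interface free energy.

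We abbreviate

$$
m_k=m(2^k),\qquad a_k=2^k m_k .
$$

### C. The scaling relation

We say that (S) holds with constant $A>0$ up to length $\ell$ if

$$
T(r,n)\,m(r)\le A\,m(n)\qquad\text{for all }1\le r<n\le\ell . \tag{S}
$$

The following is motivation only, and is not used in the proofs. At an ordinary critical point a block of size $r$, seen from distance $n$, acts like the energy operator, of dimension $x$. One then has $T(r,n)\asymp(r/n)^x$ and $m(n)\asymp n^{-x}$, where $\asymp$ means that the ratio is bounded above and below. A marginally irrelevant coupling multiplies these by $(\ln r/\ln n)^y$ and $(\ln n)^{-y}$. In both cases (S) holds at all lengths with one constant. It would fail at a first-order transition, or at a zero-temperature fixed point where $T(n,2n)$ grows as a power of $n$.

For pure random-cluster models with $1<q\le4$, Duminil-Copin and Manolescu proved the analogous relation, with a crossing probability in place of the free energy of the block [17].

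## III. METHOD AND DETAILS OF THE ESTIMATES

### A. Correlation inequalities

Call an observable *positive* if it is a combination of products of spins with non-negative coefficients. The second Griffiths inequality [18] states that $\langle g;g'\rangle\ge0$ whenever $g$, $g'$ and $-\mathcal H$ are positive. Switching couplings off, or sending boundary fields to $+\infty$, therefore gives

$$
\langle g\rangle^0_D\le\langle g\rangle^0_{D'}\le\langle g\rangle^1_{D'}\le\langle g\rangle^1_D \tag{9}
$$

for $D\subset D'$ and positive $g$ supported on the sites of $D$. The average on a periodic lattice containing $D$ also lies between the two extreme terms.

Making a weak bond strong adds to $-\mathcal H$ the positive observable

$$
v_e=(K^1-K^2)(\sigma_i\sigma_j+\tau_i\tau_j)+(\Lambda^1-\Lambda^2)\,\sigma_i\sigma_j\tau_i\tau_j .
$$

By Eq. (5), $\kappa v_e-u_e$ is positive for a suitable $\kappa$. Write $\nabla_eF=F|_{\eta_e=+1}-F|_{\eta_e=-1}$. Adding $y\,v_e$ to a weak bond and integrating over $y$, we have

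$$
\nabla_e\Psi_D=\int_0^1\big(\langle v_e\rangle^1_{D,y}-\langle v_e\rangle^0_{D,y}\big)\,dy . \tag{10}
$$

Equations (9) and (10) show that $\Psi_D$ is non-decreasing in every $\eta_e$. Strengthening the bonds of $b$ one at a time, they also show that

$$
0\le T(b,D')\le T(b,D)\qquad\text{for } b\subset D\subset D' . \tag{11}
$$

In particular $m_k$ is non-increasing in $k$, and $m_0\le\kappa$.

Since the disorder is discrete, we must compare derivatives with finite differences.

**Lemma 1.** *For every realization of the bonds and all $|t|\le\frac12$,*

$$
0\le\langle v_e;u_f\rangle_t\le\kappa\,\nabla_f\langle v_e\rangle_t,\qquad
\langle v_e\rangle^1_D-\langle v_e\rangle^0_D\le\kappa\,\nabla_e\Psi_D . \tag{12}
$$

*Proof.* The Griffiths inequality gives $0\le\langle v_e;u_f\rangle_t\le\kappa\langle v_e;v_f\rangle_t$. Make $f$ weak and multiply the Boltzmann weight by $\exp(yv_f)$. The weak and strong bonds then correspond to $y=0$ and $y=1+t$. Denoting the resulting average by $\langle\cdot\rangle_{(y)}$, we have

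$$
\langle v_e;v_f\rangle_{(y)}=\frac{\psi(y)}{z(y)^2},\qquad z(y)=\langle\exp(yv_f)\rangle_{(0)} .
$$

Here $\psi$ is a linear combination of the functions $\exp(y(c+c'))$, where $c$ and $c'$ run over the three values of $v_f$.

These functions span a fixed finite-dimensional space. On that space both $\max_{[0,3/2]}|\psi|$ and $\int_0^{1/2}|\psi|\,dy$ are norms, so they are equivalent. Moreover $\psi\ge0$ for $y\ge0$, and $z$ lies between two positive constants on $[0,\frac32]$. Hence for $0\le y\le1+t$,

$$
\langle v_e;v_f\rangle_{(y)}\le\kappa\int_0^{1+t}\langle v_e;v_f\rangle_{(y')}\,dy'=\kappa\,\nabla_f\langle v_e\rangle_t .
$$

The integrand of Eq. (10) has the same form. Its numerator is non-negative and lies in the same space, and its denominator is the product of the factors $z$ for the two boundary conditions. This gives the second inequality. ∎

### B. Choice of blocks

Fix $n=2^k$, and average the boundary free energy of $S_{2n}$ over the bonds outside $S_n$:

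$$
G=\mathbb E(\Psi_{S_{2n}}\mid\eta_e,\ e\in S_n).
$$

The function $G$ is non-decreasing, and its maximum and minimum differ by $T(n,2n)$. Therefore

$$
\operatorname{Var}G\le\tfrac14\,T(n,2n)^2 . \tag{13}
$$

For any $e\in S_n$, the translate of $S_{4n}$ centred on the site to which $e$ is attached contains $S_{2n}$. By Eq. (11),

$$
\mathbb E(G\eta_e)=\tfrac12T(\{e\},S_{2n})\ge\mu,\qquad \mu\equiv\tfrac12m_{k+2}. \tag{14}
$$

**Lemma 2.** *For all $k\ge0$, $\;a_{k+2}\le\sqrt2\;T(2^k,2^{k+1})$.*

*Proof.* The $\eta_e$ are orthonormal and have mean zero. Bessel's inequality gives $\operatorname{Var}G\ge8n^2\mu^2=a_{k+2}^2/8$. Now use Eq. (13). ∎

This proof uses only the part of $G$ that is linear in the disorder. To reach the rest, tile $S_n$ by *blocks of level $j$*, for $0\le j\le k$. These are the $4^{k-j}$ translates of $S_{2^j}$ that partition $S_n$, each containing $N_j=8\cdot4^j$ bonds. Define

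$$
g_b=\mathbb E(G\mid\eta_e,\ e\in b)-\mathbb EG,\qquad V_j=\sum_{b\text{ of level }j}\mathbb E\,g_b^2 .
$$

Suppose a block $B$ is partitioned into smaller blocks $b$. The $g_b$ are independent, have mean zero, and are conditional averages of $g_B$. Hence

$$
\mathbb E\Big(g_B-\sum_{b\subset B}g_b\Big)^2=\mathbb E\,g_B^2-\sum_{b\subset B}\mathbb E\,g_b^2 . \tag{15}
$$

It follows that $0\le V_0\le V_1\le\dots\le V_k=\operatorname{Var}G$.

Finally, let $B$ have level $j<k$. The translate of $S_n$ concentric with $B$ lies inside $S_{2n}$, so Eq. (11) gives

$$
\max g_B-\min g_B=T(B,S_{2n})\le T(2^j,2^k). \tag{16}
$$

### C. Saturation

If $g_B$ were a sum of independent contributions from its sub-blocks, it would keep growing with the excess of strong bonds in $B$. Equation (16) limits this growth. The next lemma turns the conflict into a lower bound on the non-additive part of $g_B$.

Fix an integer $s\ge1$. Call a level $j$, with $s\le j<k$, *saturated* if

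$$
T(2^j,2^k)\le2^{\,s+j-1}\,m_{k+2}. \tag{17}
$$

**Lemma 3.** *The number $\mathcal N$ of saturated levels satisfies*

$$
\mathcal N\,a_{k+2}^2\le2s\,\exp(4^s+1)\;T(2^k,2^{k+1})^2 . \tag{18}
$$

*Proof.* Let $j$ be saturated, and let $B$ be a block of level $j$. It consists of $4^s$ blocks $b$ of level $i=j-s$.

Put $\lambda=N_i^{-1/2}$. Let $\mathbb E_\pm$ be the averages under which the $\eta_e$ are independent with mean $\pm\tanh\lambda$, and set $\mathcal DF=\frac12(\mathbb E_+F-\mathbb E_-F)$. If $F$ depends only on the bonds of a set $U$, then

$$
\mathcal DF=\frac{\mathbb E\big(F\sinh(\lambda Y_U)\big)}{(\cosh\lambda)^{|U|}},\qquad Y_U=\sum_{e\in U}\eta_e .
$$

*Small blocks.* Both $g_b$ and $\sinh(\lambda Y_b)-\lambda Y_b$ are non-decreasing functions of the signs, with mean zero. Such functions of independent variables are non-negatively correlated [19]. Using Eq. (14) and $\cosh\lambda\le\exp(\lambda^2/2)$, we obtain

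$$
\mathcal Dg_b\ge\frac{\lambda\,\mathbb E(g_bY_b)}{(\cosh\lambda)^{N_i}}\ge\mu\sqrt{N_i}\,\exp(-\tfrac12).
$$

Summing over the $4^s$ small blocks gives

$$
\mathcal D\sum_{b\subset B}g_b\ge H,\qquad H\equiv2^s\mu\sqrt{N_j}\,\exp(-\tfrac12).
$$

*The large block.* We have $H=\sqrt2\,\exp(-\frac12)\,2^{s+j}m_{k+2}\ge2^{s+j-1}m_{k+2}$. Equations (16) and (17) therefore give $\mathcal Dg_B\le H/2$. The remainder $R=\sum_{b\subset B}g_b-g_B$ thus satisfies $\mathcal DR\ge H/2$.

*Size of the remainder.* On $B$, the density of $\mathbb E_\pm$ with respect to $\mathbb E$ has second moment

$$
(1+\tanh^2\lambda)^{N_j}\le\exp(\lambda^2N_j)=\exp(4^s).
$$

By the Schwarz inequality,

$$
\mathbb E R^2\ge\tfrac14H^2\exp(-4^s)\ge N_j\,\mu^2\exp(-4^s-1).
$$

Summing Eq. (15) over all blocks $B$ of level $j$, and using $N_k\mu^2=a_{k+2}^2/8$, we find

$$
V_j-V_{j-s}\ge\tfrac18\,a_{k+2}^2\exp(-4^s-1).
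$$

*Sum over levels.* Some residue class modulo $s$ contains at least $\mathcal N/s$ saturated levels. Within one class the increments $V_j-V_{j-s}$ do not overlap, so their sum is at most $\operatorname{Var}G$. Equation (13) now gives Eq. (18). ∎

## IV. RESULTS

### A. Specific heat and energy

We first bound the thermal quantities by

$$
\Sigma(\ell)=1+\sum_{j\ge0:\ 2^j\le\ell}a_j .
$$

**Theorem 1.** *There is a $t_0>0$, depending only on the couplings, such that for $L\ge4$ and $0<|t|\le t_0$,*

$$
C_L\le\kappa\,\Sigma(L),\qquad |E_L(t)-E_L(0)|\le\kappa\,|t|\;\Sigma\big(\min\{L,1/|t|\}\big). \tag{19}
$$

*Moreover, Eq. (2) holds.*

*Proof.* We first trade a change of temperature for a change of concentration. Let $w(t,p)=\mathbb E_p\langle v_{e_0}\rangle_t$. Lattice symmetry and the Griffiths inequality give

$$
0\le-E_L'(t)=2\sum_f\mathbb E\langle u_{e_0};u_f\rangle_t\le\kappa\,\partial_tw(t,\tfrac12).
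$$

We also have

$$
\partial_tw=\sum_f\mathbb E_p\langle v_{e_0};u_f\rangle_t,\qquad \partial_pw=\sum_f\mathbb E_p\nabla_f\langle v_{e_0}\rangle_t .
$$

Lemma 1 therefore gives $0\le\partial_tw\le\kappa_1\partial_pw$ for a fixed constant $\kappa_1$.

Take $t_0=\min\{\frac12,1/(4\kappa_1)\}$. The function $t'\mapsto w(t-t',\frac12+\kappa_1t')$ is non-decreasing for $t'$ between $0$ and $t$. Hence $w(t,\frac12)$ lies between $w(0,\frac12)$ and $w(0,p_t)$, where $p_t=\frac12+\kappa_1t$. It follows that

$$
|E_L(t)-E_L(0)|\le\kappa\,|w(0,p_t)-w(0,\tfrac12)| . \tag{20}
$$

Next we recall the CCFS estimate. Let $F$ be a function of $N$ bonds, with values in an interval of length $\omega$, and let $N_+$ be the number of strong bonds among them. For $\frac14\le p\le\frac34$ the Schwarz inequality gives

$$
|\partial_p\mathbb E_pF|=\frac{|\operatorname{Cov}_p(F,N_+)|}{p(1-p)}\le2\omega\sqrt N .
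$$

Consequently

$$
|\mathbb E_{p_t}F-\mathbb EF|\le\omega\,\min\{1,\ 2\kappa_1|t|\sqrt N\}. \tag{21}
$$

Let $k$ be the largest integer with $2^k\le\min\{L/4,1/|t|\}$. Divide the lattice into the core $S_1$, the shells $S_{2^{j+1}}\setminus S_{2^j}$ for $0\le j<k$, and a last shell containing all remaining bonds. Change the concentration from $\frac12$ to $p_t$ in one shell at a time, *from the outside inwards*.

When the shell surrounding $S_{2^j}$ is changed, the bonds of $S_{2^j}$ still have concentration $\frac12$. Average $\langle v_{e_0}\rangle_0$ over these bonds first. Whatever the other bonds are, the result lies between $\mathbb E\langle v_{e_0}\rangle^0_{S_{2^j}}$ and $\mathbb E\langle v_{e_0}\rangle^1_{S_{2^j}}$. By Lemma 1 this interval has length at most $\kappa m_j$. Averaging over the shells further out keeps the result in the same interval. We may therefore apply Eq. (21) with $\omega=\kappa m_j$:

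- For $j<k$ the shell has $24\cdot4^j$ bonds, and it contributes at most $\kappa|t|a_j$.
- For the last shell, either $L<2^{k+3}$, so that it has at most $128\cdot4^k$ bonds, or $|t|>2^{-k-1}$. In both cases it contributes at most $\kappa|t|a_k$.
- The core contributes at most $\kappa|t|$.

Adding these terms and using Eq. (20) proves the bound on the energy. Dividing by $|t|$ and letting $t\to0$ proves the bound on $C_L$. Equation (2) follows from Lemma 2, since $a_0,a_1\le\kappa$. ∎

In particular, a bounded interface free energy implies $C_L=O(\ln L)$. More generally, $T(n,2n)=O(n^\theta)$ with $\theta>0$ implies $C_L=O(L^\theta)$.

### B. The bound below the logarithm

By Theorem 1, a logarithmic divergence requires $a_j$ to be of order one on average over the octaves. We now show that Lemma 3 forbids this.

**Theorem 2.** *Let $\ell\ge16$, and suppose that (S) holds with constant $A$ up to length $\ell$. Then*

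$$
\Sigma(\ell)\le\kappa\Big(1+A\,\frac{\ln\ell}{\sqrt{\ln\ln\ell}}\Big). \tag{22}
$$

*In particular, Eq. (3) holds. If (S) holds at all lengths with one constant, then also $a_k\to0$ as $k\to\infty$.*

*Proof.* Let $M$ be the largest integer with $2^M\le\ell$. Consider an index $l=k+2$ with $2\le l\le M$ and $m_l>0$. Since $m$ is non-increasing, (S) and Lemma 2 give

$$
T(2^k,2^{k+1})\le A,\qquad a_l\le\sqrt2\,A . \tag{23}
$$

The second inequality is trivially true if $m_l=0$.

Call $l\ge2$ *regular* if $a_l\ge\frac12a_{l-2}$, that is, if $m_k\le8m_{k+2}$. Fix $s\ge1$, and put

$$
\vartheta=2^{4-s}A,\qquad I=\{0\le j\le M:\ a_j\ge\vartheta\}.
$$

Let $l=k+2$ be a regular element of $I$. For every $j\in I$ with $s\le j<k$, relation (S) gives

$$
T(2^j,2^k)\le\frac{A\,m_k}{m_j}=\frac{A\,2^jm_k}{a_j}\le\frac{8A\,2^jm_{k+2}}{\vartheta}=2^{\,s+j-1}m_{k+2}.
$$

All such levels are therefore saturated.

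Suppose that $l$ is the $\rho$-th smallest element of $I$. Of its $\rho-1$ predecessors, at most $s$ are smaller than $s$, and at most two belong to $\{k,k+1\}$. Hence $\mathcal N\ge\rho-s-3$. Lemma 3, Eq. (23) and $a_l\ge\vartheta$ then give

$$
\rho\le s+3+2s\,4^{s-4}\exp(4^s+1)\le\exp(2\cdot4^s).
$$

Thus *at most $\exp(2\cdot4^s)$ regular indices have $a_l\ge\vartheta$*, however large $M$ is.

The regular indices contribute at most $M\vartheta+\sqrt2A\exp(2\cdot4^s)$ to $\sum_{l\le M}a_l$. The irregular ones contribute at most half of the whole sum, because $a_l<\frac12a_{l-2}$ for each of them. Therefore

$$
\sum_{l=0}^Ma_l\le2(a_0+a_1)+2A\big(2^{4-s}M+\sqrt2\,\exp(2\cdot4^s)\big). \tag{24}
$$

If $\ln M\ge16$, choose $s$ with $4^{s+1}\le\ln M<4^{s+2}$. Then $\exp(2\cdot4^s)\le\sqrt M$ and $2^{-s}<4/\sqrt{\ln M}$, so Eq. (24) gives Eq. (22). If $\ln M<16$, Eq. (22) follows directly from Eq. (23). Theorem 1 then gives Eq. (3).

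Finally, suppose that (S) holds at all lengths. For each $s$, every sufficiently large $l$ satisfies $a_l<\vartheta$ or $a_l<\frac12a_{l-2}$. The sequence is bounded, so $\limsup a_l\le\vartheta=2^{4-s}A$. Let $s\to\infty$. ∎

### C. Consequences for the critical behaviour

**Corollary.** *Consider an RBAT model obeying Eq. (5), for instance any disordered point of the self-dual plane. Suppose that (S) holds at all lengths with one constant.*

*(i) As $L\to\infty$ and as $t\to0$ respectively,*

$$
\frac{C_L}{\ln L}\to0,\qquad \sup_{L\ge4}\frac{|E_L(t)-E_L(0)|}{|t|\ln(1/|t|)}\to0 .
$$

*(ii) If in addition $m(n)\asymp n^{-x}$, then $x>1$. In this case $C_L$ is bounded, and $|E_L(t)-E_L(0)|\le\text{const}\cdot|t|$ for $|t|\le t_0$, uniformly in $L$.*

*Proof.* Part (i) follows from Eqs. (19) and (22). In part (ii), $a_k\asymp2^{k(1-x)}$ must tend to zero by Theorem 2. Hence $x>1$, and $\Sigma$ is bounded. ∎

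The first limit in (i) excludes $C_L\simeq a+b\ln L$ with $b>0$. It also excludes the crossover formula fitted by WD, which has that asymptotic form. The second limit excludes $C(t)\sim-\ln|t|$, whose integral is of order $|t|\ln(1/|t|)$. Equation (22) shows that both conclusions survive if $A$ is allowed to grow with $\ell$, provided that $A=o(\sqrt{\ln\ln\ell})$.

Pure Ising scaling, $T(r,n)\asymp r/n$ and $m(n)\asymp1/n$, would itself imply (S). By part (ii) it therefore occurs in no RBAT model obeying Eq. (5), and this statement needs no hypothesis.

## V. SUMMARY AND DISCUSSION

We have obtained two non-perturbative bounds on the specific heat of the RBAT model. They apply at every point of the self-dual plane, including the four-state Potts end and the strong disorder simulated by WD. The first shows that hyperscaling permits at most a logarithmic divergence. The second shows that, under ordinary finite-size scaling of the boundary influence, this divergence is not attained.

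The mechanism is simple. A logarithmic specific heat requires the disorder to have an effect of order one at most length scales. The response of a block to its own disorder saturates, so each such scale adds an orthogonal component to the fluctuations of the boundary free energy. These fluctuations are bounded, and so only a vanishing fraction of the scales can contribute in this way.

The result agrees with the double logarithm [4,5] and the finite specific heat [6] found perturbatively. It also constrains proposals of Ising thermal exponents [9]. In the ferromagnets treated here, scaling with $x=1$ must be accompanied by corrections strong enough to make $n\,m(n)$ vanish.

There is no conflict with the data of WD. The proof allows $a_k$ to remain above $\vartheta$ for a number of octaves exponential in $A^2/\vartheta^2$, whereas their lattices span six octaves. Equation (1) may therefore be a good effective description at accessible sizes.

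Three questions remain open. First, we have not proved that $A$ is bounded in the disordered model, so the exclusion of Eq. (1) is conditional. A proof would presumably require crossing estimates at all scales and an extension of Ref. [17] to random bonds. Since $T$ and $m$ are differences of free energies, (S) can also be tested by simulation. Second, the rate in Eq. (3) is far from the expected $\ln\ln L$ or constant. Third, our inequalities say nothing about the exponents of the magnetization and the polarization.

## APPENDIX: ORDERING OF DUAL COUPLINGS

Put $X=\exp(-2K-2\Lambda)$ and $Z=\exp(-4K)$. The duality transformation is the involution [3]

$$
\tilde X=\frac{1-Z}{\Delta},\qquad\tilde Z=\frac{1-2X+Z}{\Delta},\qquad\Delta=1+2X+Z .
$$

It preserves the region $0\le\Lambda\le K$, and its fixed points form the line $Z=1-2X$. On the self-dual plane of WD, the two types of bond lie in this region, have equal probability, and are dual to each other.

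Using $\exp(4\Lambda)=Z/X^2$, one finds

$$
\tilde Z-Z=\frac{(1+Z)(1-Z-2X)}{\Delta},\qquad
\exp(4\tilde\Lambda)-1=\Big(\frac{2X}{1-Z}\Big)^2\big(\exp(4\Lambda)-1\big).
$$

If the two types are distinct, neither lies on the fixed line. The first identity then shows that they have different values of $Z$. Label as type 1 the one with the smaller $Z$, so that $K^1>K^2$. By the same identity, this type has $2X<1-Z$. The second identity then gives $0\le\Lambda^2<\Lambda^1$, unless both vanish. This is Eq. (5).

## REFERENCES

[1] A. B. Harris, J. Phys. C **7**, 1671 (1974).

[2] J. T. Chayes, L. Chayes, D. S. Fisher and T. Spencer, Phys. Rev. Lett. **57**, 2999 (1986).

[3] S. Wiseman and E. Domany, Phys. Rev. E **51**, 3074 (1995); arXiv:cond-mat/9411046.

[4] Vik. S. Dotsenko and Vl. S. Dotsenko, Adv. Phys. **32**, 129 (1983); J. Phys. A **17**, L301 (1984).

[5] J. Cardy, J. Phys. A **29**, 1897 (1996); P. Pujol, Europhys. Lett. **35**, 283 (1996).

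[6] A. W. W. Ludwig, Nucl. Phys. B **285**, 97 (1987); Vl. Dotsenko, M. Picco and P. Pujol, Nucl. Phys. B **455**, 701 (1995).

[7] J. Cardy and J. L. Jacobsen, Phys. Rev. Lett. **79**, 4063 (1997).

[8] Q. Zhu, X. Wan, R. Narayanan, J. A. Hoyos and T. Vojta, Phys. Rev. B **91**, 224201 (2015).

[9] Y. Makoudi and G. Delfino, arXiv:2605.29810.

[10] M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).

[11] P. Dario, M. Harel and R. Peled, arXiv:2101.01711.

[12] Z.-Y. Su and X. Sun, arXiv:2612.07742.

[13] OpenAI, *Quenched SLE₃ universality for the weak random-bond Ising model*, preprint (2026), github.com/openai/math.

[14] G. Giacomin and F. L. Toninelli, Commun. Math. Phys. **266**, 1 (2006).

[15] M. Aizenman and R. Peled, Commun. Math. Phys. **372**, 865 (2019); M. Aizenman, M. Harel and R. Peled, J. Stat. Phys. **180**, 304 (2020).

[16] S. Chatterjee, Commun. Math. Phys. **362**, 253 (2018).

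[17] H. Duminil-Copin and I. Manolescu, Forum Math. Pi **10**, e23 (2022); arXiv:2011.15090.

[18] R. B. Griffiths, J. Math. Phys. **8**, 478 (1967); D. G. Kelly and S. Sherman, J. Math. Phys. **9**, 466 (1968).

[19] T. E. Harris, Proc. Cambridge Philos. Soc. **56**, 13 (1960).
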